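\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
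\newcommand{\ep}{\varepsilon}

\title[Hochschild complexes of graded skew-gentle algebras]{Hochschild complexes of graded skew-gentle algebras: formality and geometric interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which graded skew-gentle algebras over a field of characteristic zero have a formal Hochschild dg Lie algebra, and which have a homotopy abelian one. The algebras need not be smooth or finite-dimensional. Outside an explicit family of surfaces of genus zero, the Hochschild complex is quasi-isomorphic to a graded Lie algebra that can be read off the associated orbifold surface. Inside this family formality fails, apart from a few small cases which we list. For finite-dimensional ungraded algebras this solves a classification problem posed by Li, Liu and Meng.
\end{abstract}

\maketitle
\tableofcontents

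\section{Introduction}

The Hochschild cohomology of gentle algebras and their relatives is now well understood. It was computed, with its Gerstenhaber structure, in \cite{CSSS} for ungraded gentle algebras, in \cite{Opp} for graded gentle algebras, and in \cite{BSSWW} for graded skew-gentle algebras. The main theorem of \cite{BSSWW} identifies the generators of $\HH^*(A)$ in terms of the graded orbifold surface $S$ of $A$. They correspond to the boundary components with one marked point, the punctures, and the generators of a fundamental group.

These results concern cohomology. The deformation theory of $A$, and of the associated partially wrapped Fukaya category, is governed by a finer object, the dg Lie algebra $\fg(A)=C^*(A)[1]$ of Hochschild cochains. One says that $\fg(A)$ is \emph{formal} if it is quasi-isomorphic to its cohomology, and \emph{homotopy abelian} if, in addition, the bracket on cohomology vanishes.

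Much less is known about $\fg(A)$. Building on \cite{RR}, Li, Liu and Meng \cite{LLM} transferred its structure to a small complex for finite-dimensional skew-gentle algebras, and proved that it is homotopy abelian in type $A_n$. They contrast this with a theorem of Wong, by which $\fg(\K[x]/(x^2))$ is not formal. They then pose the problem of dividing the finite-dimensional skew-gentle algebras into the homotopy abelian, the formal and the non-formal ones. In a neighbouring setting, Bocklandt and van de Kreeke \cite{BK} proved a formality theorem for the gentle $A_\infty$-algebras of arc collections without loops or two-cycles. Deformations of Fukaya categories of orbifold surfaces with at least one stop were described in \cite{BSW}.

In this paper we solve the classification problem for all graded skew-gentle algebras. Call a puncture \emph{even} or \emph{odd} according to the parity of its winding number, and put
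\[
\nu=\#\{\text{boundary components}\}+\#\{\text{orbifold points}\}+\#\{\text{odd punctures}\}.
\]
We call $S$ \emph{exceptional} if it has genus zero, each boundary component carries exactly one stop, and $\nu\le 2$. There is no restriction on the number of even punctures.

\begin{Thm}\label{main}
Let $A$ be a connected graded skew-gentle algebra over a field $\K$ of characteristic zero, and let $S$ be its surface.
\begin{enumerate}
\item If $S$ is not exceptional, then $\fg(A)$ is formal. It is quasi-isomorphic to the graded Lie algebra $\widehat\fh(S)$ of Definition~\ref{def:h}.
\item If $S$ is exceptional, then $\fg(A)$ is formal if and only if either $S$ has no punctures or $A$ is one of
\[
\K[x]\ \ (|x|\text{ even}),\qquad \K[x]/(x^2)\ \ (|x|\text{ odd}),\qquad \K D_\infty=\K\langle\ep_1,\ep_2\rangle/(\ep_1^2-1,\ep_2^2-1).
\]
\item $\fg(A)$ is homotopy abelian if and only if $S$ has no punctures and has either a single boundary component or at least two stops on every boundary component.
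\end{enumerate}
\end{Thm}

Thus, for non-exceptional surfaces, the geometric description of \cite{BSSWW} holds for the whole Hochschild dg Lie algebra, and part (2) says exactly when cohomology fails to determine it. In the setting of \cite{LLM}, formality can be decided by counting in the quiver.

\begin{Cor}\label{cor:fd}
Let $A$ be a connected finite-dimensional ungraded skew-gentle algebra with quiver $Q$, special loops included. Put $s=2|Q_0|-|Q_1|$ and let $o$ be the number of special loops. Let $c$ be the number of primitive cycles of ordinary arrows with full relations, up to rotation, and let $u$ be the number of those of odd length. Then $\fg(A)$ fails to be formal if and only if
\[
c\ge1,\qquad s+o+u\le2,\qquad |Q_0|=2s+o+c-2 .
\]
\end{Cor}

Our results concern the Lie structure. We do not address formality of the cup product or of the $E_2$-structure.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and states the results that we use. From the computations of \cite{BSSWW} we need only a resolution and a vector space basis. In Section~\ref{sec:formal} we localise at the punctures, and show by a degree count that the obstructions to formality vanish. Section~\ref{sec:exc} treats exceptional surfaces. There we fill in even punctures one at a time, which reduces the problem to a short list of algebras. The idea that deformations fill in punctures goes back to Seidel and is developed in \cite{BK,BSW}.

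\medskip
\textbf{Conventions:} $\K$ has characteristic zero, quivers are finite and connected, and paths are composed from right to left. The degree $|v|$ of a cochain is its total degree in $C^*(A)$. Hence the bracket has degree $-1$, and the $n$-th component of an $L_\infty$-morphism is graded symmetric of degree $2-2n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded skew-gentle algebras and their surfaces}

Let $(Q,R,\Sp)$ be a graded skew-gentle triple as in \cite[\S2.1]{BSSWW}, with algebra $A$. Replacing each special loop $\ep$ at a vertex $i$ by $2\ep-e_i$, we write its relation as $\ep^2=e_i$. The other arrows are called \emph{ordinary}, and they form a quiver $Q^\circ$. The set $\calB$ of paths that contain neither an element of $R$ nor the square of a special loop is a basis of $A$. We write $\Gamma$ for the set of paths in $Q^\circ$ all of whose subpaths of length two lie in $R$.

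If some vertex carries two special loops, then $A=\K D_\infty$, and $S$ is a sphere with one even puncture and two orbifold points. \emph{We exclude this algebra except in Proposition~\ref{prop:small} and the proof of Theorem~\ref{main}.} The vertices and special loops then generate a split semisimple subalgebra $A_0$. We have $A=A_0\oplus A_+$, where $A_+$ is the ideal generated by the ordinary arrows.

We recall the surface model from \cite[\S4.1]{BSSWW}. The vertices of $Q$ are the edges of a ribbon graph $G\subset S$, and the special vertices are the edges that end in an orbifold point. The ordinary arrows are the angles between consecutive edges. Paths in $\calB$ turn around the vertices of $G$, while paths in $\Gamma$ run along the polygons cut out by $G$. Each polygon contains one vertex of the dual graph $G^*$. We do not count orbifold points as vertices of $G$ or $G^*$.

The interior vertices of $G$ and $G^*$ are the \emph{$G$-punctures} and the \emph{$G^*$-punctures}. They correspond to primitive cycles without relations and with full relations, respectively. The vertices of $G^*$ on the boundary are the \emph{stops}. An \emph{end} is a puncture or a boundary component. We write $g$ for the genus, $b$ for the number of ends, $o$ for the number of orbifold points, and $s=2|Q_0|-|Q_1|$ for the number of stops.

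The \emph{weight} of a path is the sum of its ordinary arrows in $\Z^{Q_1^\circ}$, and $|\lambda|$ denotes the degree of a weight $\lambda$. If we remove the punctures and forget the orbifold structure, then $S$ retracts onto $Q^\circ$. The class of an end $B$ in $\Lambda=H_1(Q^\circ)\subset\Z^{Q_1^\circ}$ is
\[
[B]=\sum(\text{angles at the vertices of $G$ belonging to }B)-\sum(\text{angles in the polygons belonging to }B).
\]
Its \emph{winding number} is $w(B)=|[B]|+\ell(B)-s(B)$, where $\ell(B)$ is the number of terms in the second sum and $s(B)$ is the number of stops on $B$. From $|Q_1^\circ|-|Q_0|=2g-2+b$ we get
\begin{equation}\label{eq:top}
\sum_B[B]=0,\qquad \sum_B w(B)=4g-4+2b+o,\qquad |Q_0|=2g-2+b+s+o .
\end{equation}
The first equation generates all linear relations among the classes $[B]$. A puncture has non-zero class, so $b\ge2$ whenever there is a puncture.

\subsection{The Hochschild dg Lie algebra}

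Since $A_0$ is separable, we may work with the complex
\[
C^*(A)=\prod_{n\ge0}\Hom_{A_0^e}\big(A_+[1]^{\otimes_{A_0}n},A\big).
\]
We call $n$ the \emph{arity}. A cochain of arity $n$ and weight $\lambda\in\Lambda$ has degree $n+|\lambda|$, so weight and degree determine the arity. Let $\fg^\circ(A)\subset\fg(A)$ be the sum of the weight spaces, and let $H^\circ(A)$ be its cohomology. A map is \emph{homogeneous} if it preserves weights.

Fix a spanning tree of $Q^\circ$. Let $\ft\cong\Hom(\Lambda,\K)$ be the space of linear forms on $\Z^{Q_1^\circ}$ that vanish on the arrows of the tree. An element $\tau\in\ft$ defines the Euler derivation $p\mapsto\tau(\wt\,p)\,p$. The following is the basis of \cite[Theorem 3.15]{BSSWW}, indexed as in \cite[Theorem 4.4]{BSSWW}.

\begin{Thm}[\cite{BSSWW}]\label{thm:basis}
The space $H^\circ(A)$ has a basis consisting of
\begin{itemize}
\item the unit $1$ and a basis of $\ft$;
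\item for each boundary component $B$ with one stop, a class of weight $[B]$ and degree $w(B)+1$;
\item for each puncture $P$ and each $k\ge1$ with $kw(P)$ even, two classes of weight $k[P]$, of degrees $kw(P)$ and $kw(P)+1$.
\end{itemize}
If $P$ is an even $G^*$-puncture with cycle $c_n\cdots c_1$ starting at $j$, then the class of weight $[P]$ and degree $w(P)$ is represented by a cocycle with value $\pm e_j$ on $(c_n,\dots,c_1)$.
\end{Thm}

The next lemma lets us work homogeneously. Its proof uses the Euler class argument of Manetti \cite{Man}.

\begin{Lem}\label{lem:hom}
Every homogeneous $L_\infty$-quasi-isomorphism $H^\circ(A)\to\fg^\circ(A)$ extends to an $L_\infty$-quasi-isomorphism $\HH^*(A)[1]\to\fg(A)$. Conversely, if $\fg(A)$ is formal, then such a homogeneous quasi-isomorphism exists.
\end{Lem}

\begin{proof}
The bimodule resolution in \cite[Proposition 2.8]{BSSWW} has finitely generated terms. So the cohomology in each arity is the sum of its weight spaces, and $\HH^*(A)$ is the degreewise completion of $H^\circ(A)$ with respect to arity. A homogeneous multilinear map of fixed degree shifts the total arity by a constant. Since arities are non-negative, it extends to the completions. This proves the first claim. It also shows that a homogeneous minimal model $(H^\circ(A),l_2,l_3,\dots)$ of $\fg^\circ(A)$ completes to a minimal model of $\fg(A)$.

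Suppose that $\fg(A)$ is formal and that $l_j=0$ for $3\le j<k$. Let $e$ be the linear coderivation that multiplies $v$ by $|v|-1$, so that $[e,l_j]=(2-j)l_j$. It commutes with $l_2$. Transporting it along a formality isomorphism gives a coderivation $e+e_2+e_3+\cdots$ that commutes with $\sum_jl_j$. The component of this identity with $k$ inputs reads $(k-2)l_k=\pm[l_2,e_{k-1}]$. We may restrict $e_{k-1}$ to $H^\circ(A)$ and replace it by its homogeneous part. Hence a homogeneous change of coordinates, whose first non-linear term has $k-1$ inputs, removes $l_k$. The composite of these changes over all $k\ge3$ converges.
\end{proof}

We shall also twist by Maurer--Cartan elements. Let $r=(r_i)$ be variables of even degree with assigned weights, and let $V[[r]]$ denote the span of the power series that are homogeneous in weight and degree. An $L_\infty$-morphism $f$ sends a Maurer--Cartan element $\xi$ without constant term to a Maurer--Cartan element $f_*\xi$. It induces an $r$-linear morphism $f^\xi$ between the twisted algebras, which is a quasi-isomorphism if $f$ is.

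\subsection{Change of algebra}

\begin{Thm}[Keller \cite{Kel}]\label{thm:keller}
Let $X$ be a dg $A$-$Z$-bimodule and let $T$ be the associated triangular matrix algebra. The restriction maps $C^*(A)\leftarrow C^*(T)\to C^*(Z)$ preserve the bracket and the cup product. The left-hand map is a quasi-isomorphism if $Z^{\mathrm{op}}\to\RHom_A(X,X)$ is one, and symmetrically for the right-hand map. The same holds for weight-graded algebras, with graded Hom spaces and weight-graded Hochschild complexes.
\end{Thm}

In particular, $\fg(A)$ is invariant under derived Morita equivalence. Moreover, restriction from an $A_\infty$-category to a full subcategory that generates it, up to direct summands, is a quasi-isomorphism of Hochschild complexes. We use the following equivalences.

\begin{Thm}[{\cite{HKK}, \cite[\S3.2]{LP}}]\label{thm:der}
Consider two graded gentle algebras without $G^*$-punctures whose surfaces have genus zero and at least one stop. If their ends can be matched so as to preserve the numbers of stops and the winding numbers, then the algebras are derived Morita equivalent.
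\end{Thm}

Finally we recall Koszul duality; see also \cite{LSV}. Tensoring the resolution of \cite[Proposition 2.8]{BSSWW} with $A_0$ on both sides shows that, for $n\ge1$, the paths of length $n$ in $\Gamma$ generate $\mathrm{Tor}^A_n(A_0,A_0)$ as an $A_0$-bimodule. Thus $A$ is Koszul over $A_0$. Its dual $A^!$ has arrows $a^*$ of weight $-a$ and degree $1-|a|$. At a non-special vertex, relations and non-relations are interchanged. At a special vertex, the dual relation has the form $a^*\ep c^*$, and it takes the standard form when $c^*$ is replaced by $\ep c^*$.

So $A^!$ is the graded skew-gentle algebra of $G^*$. It has the same ends, with the same classes and winding numbers, and the two kinds of punctures are interchanged. Theorem~\ref{thm:keller} applies on both sides to the Koszul complex \cite[\S3.5]{Kel}, and gives a zigzag of homogeneous quasi-isomorphisms
\begin{equation}\label{eq:koszul}
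\fg^\circ(A)\simeq\fg^\circ(A^!).
\end{equation}
By Lemma~\ref{lem:hom}, $\fg(A)$ is formal if and only if $\fg(A^!)$ is.

\section{The Hochschild complex of a non-exceptional surface}\label{sec:formal}

\subsection{The Lie algebra of the surface}

For a puncture $P$, let $\fc_P$ have as basis the symbols $z_P^k$ and $z_P^k\theta_P$, for $k\in\Z$ with $kw(P)$ even. They have weight $k[P]$ and degrees $kw(P)$ and $kw(P)+1$. The brackets are those of functions and vector fields, with $\theta=z\partial_z$:
\[
[z^i,z^k]=0,\qquad [z^i\theta,z^k]=kz^{i+k},\qquad [z^i\theta,z^k\theta]=(k-i)z^{i+k}\theta .
\]

\begin{Def}\label{def:h}
For a puncture $P$, let $\fn_P\subset\fc_P$ be spanned by the basis elements with $k\ge1$. For a boundary component $B$ with one stop, let $\fn_B=\K y_B$ be abelian, with $y_B$ of weight $[B]$ and degree $w(B)+1$. For the other ends let $\fn_B=0$. Put
\[
\fn=\prod_B\fn_B,\qquad \fh(S)=\K1\times(\ft\ltimes\fn),
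\]
where $\tau\in\ft$ acts in weight $\lambda$ by the scalar $\tau(\lambda)$. Let $\widehat\fh(S)$ be obtained by allowing power series in $z_P$ at each $G^*$-puncture of winding number zero. We call $A$ \emph{split} if there is a homogeneous $L_\infty$-quasi-isomorphism $\fh(S)\to\fg^\circ(A)$.
\end{Def}

By Lemma~\ref{lem:hom}, if $A$ is split then $\fg(A)\simeq\widehat\fh(S)$. By \eqref{eq:koszul}, $A$ is split if and only if $A^!$ is.

A \emph{framing} of a weight-graded dg Lie algebra consists of a central cocycle $1$ and cocycles $\tau$, depending linearly on $\tau\in\ft$, such that $[\tau,v]=\tau(\wt\,v)v$. These cocycles have weight zero and degrees $0$ and $1$. Normalised Hochschild complexes of weight-graded algebras are framed by the unit and the Euler derivations, and the maps in Theorem~\ref{thm:keller} respect framings. We frame $\fc_P$ by $z_P^0$ and $\tau\mapsto\tau([P])\theta_P$.

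A homogeneous $L_\infty$-morphism $f$ from $\fn$ to a framed dg Lie algebra extends to $\fh(S)$. Indeed, put $f_1(1)=1$ and $f_1(\tau)=\tau$, and let the higher components vanish when one input lies in $\K1\oplus\ft$. The new equations then say only that $f$ is homogeneous.

\subsection{Restriction to the punctures}

\begin{Prop}\label{prop:rho}
There are a framed dg Lie algebra $\fe$, a framed quasi-isomorphism $\fe\to\fg^\circ(A)$ and a surjective framed morphism
\[
\rho=(\rho_P)\colon\fe\longrightarrow\fc=\prod_P\fc_P
\]
such that $H(\rho_P)$ is bijective in the weights $k[P]$ with $k\ge1$.
\end{Prop}

\begin{proof}
Let $P$ be a $G$-puncture. Let $z$ be a rotation of its cycle that starts at a vertex $i$ with an ordinary arrow $c$. Put $Z=\K[z^{\pm1}]$ and
\[
X=Ae_i\otimes_{\K[z]}Z=\varinjlim\,(Ae_i\xrightarrow{\cdot z}Ae_i\xrightarrow{\cdot z}\cdots).
\]
The paths in $\calB$ that start with $c$ are the initial segments of $\cdots zzz$. Hence $X$ has a basis $(x_m)_{m\in\Z}$, indexed by the positions in the two-sided infinite word $\cdots zzz\cdots$. We have $cx_m\ne0$ exactly when $m$ is divisible by the length of $z$. So left multiplication by $z$ is bijective on $x_0Z$ and kills the other basis vectors. It follows that
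\[
\RHom_A(X,X)\simeq\operatorname{holim}\,(e_iX\xleftarrow{z\cdot}e_iX\xleftarrow{z\cdot}\cdots)\simeq Z .
\]
Theorem~\ref{thm:keller} gives a framed zigzag from $\fg^\circ(A)$ to the weight-graded Hochschild complex of $Z$. By the two-term bimodule resolution of $Z$, the elements $z^k$ and the derivations $z^{k+1}\partial_z$, with $k|z|$ even, span a quasi-isomorphic subalgebra of the latter. This subalgebra is $\fc_P$.

If $k\ge1$ and $kw(P)$ is even, the sum of the rotations of $z^k$ is central in $A$ and acts on $X$ as $z^k$. Its class therefore maps to $z_P^k$. Its cup product with an element $\tau$ such that $\tau([P])=1$ maps to $\pm z_P^k\theta_P$. By Theorem~\ref{thm:basis}, the map on cohomology is bijective in weight $k[P]$.

For a $G^*$-puncture, apply this to $A^!$ and use \eqref{eq:koszul}. Homotopy fibre products of framed algebras, formed with polynomial forms on the interval, are framed by constant paths. Taking such products combines all the zigzags into one diagram $\fg^\circ(A)\leftarrow\fe\to\fc$. Passing to the mapping path space makes the second map surjective.
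\end{proof}

\begin{Cor}\label{cor:b3}
If $b\ge3$, then $H^\circ(A)\cong\fh(S)$ as weight-graded Lie algebras. Hence $\fg(A)$ is formal if and only if $A$ is split.
\end{Cor}

\begin{proof}
For distinct ends $B,B'$ and $k,k'\ge1$, the class $k[B]+k'[B']$ is not a weight of $H^\circ(A)$. Neither is $2[B]$ when $B$ is a boundary component. The brackets between classes attached to one puncture are given by Proposition~\ref{prop:rho}. The last claim follows from Lemma~\ref{lem:hom}.
\end{proof}

\subsection{Vanishing of the obstructions}

Put $\mu_B=2$ if $B$ is an even puncture and $\mu_B=1$ for all other ends. By \eqref{eq:top},
\[
\kappa:=\sum_B(\mu_B-w(B))=4-4g-\nu .
\]
So $S$ is exceptional if and only if $\kappa\ge2$ and no boundary component has more than one stop. For a basis element $v\in\fn_B$ of weight $k[B]$ and degree $kw(B)+\eta$, define $\delta(v)=\mu_Bk+\eta-2$. Then
\begin{equation}\label{eq:defect}
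|v|-2=k(w(B)-\mu_B)+\delta(v),\qquad \delta(v)\ge0 .
\end{equation}
The inequality holds because $k\ge2$ at an odd puncture and $\eta=1$ for $y_B$.

\begin{Lem}\label{lem:count}
Assume that $S$ is not exceptional. Let $v_1,\dots,v_n$, with $n\ge1$, be basis elements of $\fn$ among which no element of odd degree is repeated. Suppose that their total weight is $k[B_0]$ and that $\sum_i|v_i|+3-2n=kw(B_0)+\eta$, where
\begin{enumerate}
\item[(i)] $k=0$ and $\eta\le2$, or
\item[(ii)] $B_0$ is a puncture, $k<0$ and $\eta\le2$, or
\item[(iii)] $B_0$ is a boundary component with one stop and $k=\eta=1$.
\end{enumerate}
Then $\kappa=1$, and there is a boundary component of even winding number. Let $B_1$ be any such component. Case \textup{(ii)} does not occur, and in case \textup{(i)} we have $\eta=2$. In case \textup{(iii)} we have $B_0\ne B_1$, all punctures are even, and the $v_i$ consist of $y_{B_0}$ together with the list $\Pi$ of all $y_B$ and all $z_P$.
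\end{Lem}

\begin{proof}
Let $k_B$ be the sum of the integers $k$ attached to those $v_i$ that lie in $\fn_B$. The hypothesis on weights gives an integer $m$ with $k_{B_0}=m+k$ and $k_B=m$ for $B\ne B_0$. We have $m\ge0$: this is clear if $b\ge2$, and if $b=1$ it follows from $k_{B_0}=n\ge k$. Summing \eqref{eq:defect} yields
\begin{equation}\label{eq:count}
m\kappa=\sum_i\delta(v_i)+3-\eta-\mu_{B_0}k .
\end{equation}
The right-hand side is at least $1$, and at least $2$ in case (ii). Hence $m\ge1$ and $\kappa\ge1$. An end with several stops would force $m=0$, so there is none. As $S$ is not exceptional, we get $\kappa=1$, that is, $g=0$ and $\nu=3$.

By \eqref{eq:top}, the number of orbifold points plus the number of ends of odd winding number is even. Since $\nu=3$, some boundary component $B_1$ has even winding number. Then $y_{B_1}$ has odd degree, so $k_{B_1}\le1$. Therefore $m=1$, and $B_0\neq B_1$ in case (iii). Both sides of \eqref{eq:count} now equal $1$. This excludes (ii), gives $\eta=2$ in case (i), and forces $\delta(v_i)=0$ for all $i$. The description of the $v_i$ in case (iii) follows.
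\end{proof}

\begin{Thm}\label{thm:split}
If $S$ is not exceptional, then $A$ is split.
\end{Thm}

\begin{proof}
Let $\sigma\colon\fn\to\fc$ be the Lie morphism that includes each $\fn_P$ into $\fc_P$ and kills the $y_B$. We construct a homogeneous $L_\infty$-morphism $f\colon\fn\to\fe$ with $\rho f_1=\sigma$ and $\rho f_n=0$ for $n\ge2$.

For a basis element $v\in\fn_P$, choose a cocycle $f_1(v)$ with $\rho_Pf_1(v)=v$. Let $f_1(y_B)$ represent the class attached to $B$ in Theorem~\ref{thm:basis}. If $v\in\fn_B$ and $\rho_Pf_1(v)\ne0$ for some $P\ne B$, then we are in case (ii) of Lemma~\ref{lem:count} with $n=1$, which is impossible. Thus $\rho f_1=\sigma$.

Suppose that $f_1,\dots,f_{n-1}$ have been constructed. The next equation has the form $df_n=\omega_n$. Here $\omega_n(v_1,\dots,v_n)$ is a cocycle of degree $\sum_i|v_i|+3-2n$, and it lies in $\fk=\ker\rho$ because $\sigma$ is a Lie morphism. We must show that it is a coboundary in $\fk$. There is an exact sequence
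\[
0\to\operatorname{coker}H(\rho)[-1]\to H(\fk)\to\ker H(\rho)\to0 .
\]
By Proposition~\ref{prop:rho}, the kernel lies in the span of $1$, $\ft$ and the $y_B$. The cokernel is spanned by the images of $z_P^k$ and $z_P^k\theta_P$ with $k\le0$. A non-zero obstruction therefore puts us in one of the cases of Lemma~\ref{lem:count}.

In case (i), the obstruction comes from the cokernel of $\ft\to\prod_P\K\theta_P$. This cokernel is zero: there is a boundary component, so the classes of the punctures are linearly independent.

In case (iii), we have $b\ge2$ and $n=b+1$. The obstruction on $(y_{B_0},\Pi)$ is a multiple of the class of $f_1(y_{B_0})$, where $y_{B_0}$ has even degree. The element $f_b(\Pi)$ has weight $0$ and degree $2-\kappa=1$. We may add to it any $\tau\in\ft$ that vanishes on the classes of the punctures, since such a $\tau$ is a cocycle in $\fk$. As $y_{B_0}$ occurs twice among the inputs, this changes the obstruction by $\pm2\tau([B_0])f_1(y_{B_0})$. The classes $[B]$ with $B\ne B_1$ are linearly independent, so a single $\tau$ removes these obstructions for all $B_0$ at once.

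This constructs $f$. Its extension to $\fh(S)$ is a quasi-isomorphism by Theorem~\ref{thm:basis}.
\end{proof}

\section{Exceptional surfaces}\label{sec:exc}

\subsection{The formal cases}

\begin{Prop}\label{prop:small}
The dg Lie algebra $\fg(A)$ is formal if $S$ is exceptional and has no punctures, or if $A$ is one of the three algebras in Theorem~\ref{main}\textup{(2)}. However, $A$ is not split if $A=\K[x]$ with $|x|$ even, or if $S$ is an exceptional annulus without punctures whose winding numbers are even.
\end{Prop}

\begin{proof}
By \eqref{eq:top}, an exceptional surface without punctures is either a disc with one orbifold point or an annulus without orbifold points. In the first case $A=\K\times\K$ and the claim is clear.

In the second case, Theorem~\ref{thm:der} lets us replace $A$ by a graded Kronecker algebra with arrow space $V$. Then $\fg(A)=\K e_1\oplus\K e_2\oplus\mathfrak{gl}(V)$. The elements $e_1$ and $\mathrm{id}_V$ span an acyclic ideal, and the quotient $\K1\times\mathfrak{pgl}(V)$ has zero differential. So $\fg(A)$ is formal. If the winding numbers are even, then the degrees of the two arrows have the same parity and $\mathfrak{pgl}(V)\cong\mathfrak{sl}_2$. As $\fh(S)$ is solvable, $A$ is not split.

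For $A=\K[x]$ with $|x|$ even, the elements and the derivations of $A$ form a quasi-isomorphic subalgebra with zero differential. Since $[\partial_x,x]=1$, the algebra is not split. Its Koszul dual is $\K[x]/(x^2)$ with $|x|$ odd.

Finally, $A=\K D_\infty$ is a free product of separable algebras, so $\HH^{\ge2}(A)=0$. Put $z=\ep_1\ep_2$. Modulo inner derivations, a derivation kills $\ep_1$, and then sends $\ep_2$ to $h_1+h_2\ep_2$, where $h_1,h_2\in\K[z^{\pm1}]$ change sign under $z\mapsto z^{-1}$. The inner derivations that kill $\ep_1$ are exactly those with $h_2=0$. The derivations with $h_1=0$ are those that preserve $\K[z^{\pm1}]$, so they form a Lie algebra. Together with the centre, they give a quasi-isomorphic subalgebra with zero differential.
\end{proof}

\begin{Rmk}
The annulus above also arises from a two-cycle with one relation. For even winding numbers, this algebra therefore has to be excluded from the bracket formula of \cite[Theorem 3.30]{BSSWW}, as the Kronecker algebra is.
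\end{Rmk}

\subsection{Filling in a puncture}

\begin{Prop}\label{prop:fill}
Assume that $b\ge3$ and $|Q_0|\ge2$. Let $F$ be an even puncture that is neither the only vertex of $G$ nor the only vertex of $G^*$. If $A$ is split, then there is a split graded skew-gentle algebra $A^-$ whose surface $S^-$ is obtained from $S$ by filling in $F$. The winding numbers of the remaining ends keep their parities.
\end{Prop}

\begin{proof}
By Koszul duality we may assume that $F$ is a $G^*$-puncture. Choose an edge $j$ of $G$ that separates the polygon of $F$ from another polygon, and let $B'$ be the end to which the latter belongs. Then $j$ is not special. The cycle $C=c_n\cdots c_1$ of $F$, started at $j$, passes through $j$ only once.

Put $A^-=(1-e_j)A(1-e_j)$. This is the algebra of the connected ribbon graph $G\setminus j$, in which the two polygons have merged. The ends other than $F$ and $B'$ are unchanged. By \eqref{eq:top}, the end $B'$ acquires the class $[B']+[F]$ and the winding number $w(B')+w(F)-2$.

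Let $a$ and $a'$ be the arrows with $c_1a\in\calB$ and $a'c_n\in\calB$, if they exist. They are ordinary and do not lie on $C$. In a path of $A^-$, the arrows $c_n$ and $a'$ occur equally often, where a missing arrow is counted zero times. Hence the weight lattice $\Lambda^-$ of $A^-$ contains no non-zero multiple of $[F]=-\wt\,C$.

Let $f\colon\fh(S)\to\fg^\circ(A)$ be a homogeneous quasi-isomorphism. Let $r$ have weight $\wt\,C$ and degree $2-w(F)$, and put
\[
\xi=f_*(rz_F)=\sum_{l\ge1}r^l\xi_l .
\]
The cochain $\xi_l$ has weight $-l\,\wt\,C$. So it has positive arity if it is non-zero, and only finitely many $\xi_l$ are non-zero on given inputs. Thus $\xi$ defines an uncurved $A_\infty$-structure on $A[r]$. Let $\calC_0$ be its weight-graded Hochschild complex over $\K[r]$, which is $\fg^\circ(A)[[r]]$ twisted by $\xi$. Let $\calC\supset\calC_0$ be the weight-graded Hochschild complex of $A[r^{\pm1}]$ over the graded field $\K[r^{\pm1}]$. For weight reasons $\xi$ vanishes on $A^-$. Restriction therefore gives a morphism of dg Lie algebras
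\[
\mathrm{res}\colon\calC\longrightarrow\fg^\circ(A^-)[r^{\pm1}] .
\]

\emph{Step 1: $\mathrm{res}$ is a quasi-isomorphism.} We use the polygon argument of \cite{HKK}. For weight reasons, coboundaries of weight $[F]$ vanish on $(c_n,\dots,c_1)$. By Theorem~\ref{thm:basis}, $\xi_1(c_n,\dots,c_1)$ is then a non-zero multiple of $e_j$. If $n=1$, this says that $j$ is a zero object once $r$ is inverted.

If $n\ge2$, all operations vanish on proper consecutive subsequences of $(c_n,\dots,c_1)$. So the targets of $c_1,\dots,c_{n-1}$, suitably shifted, form a twisted complex $Y$ with differential $c_2+\dots+c_{n-1}$. The morphisms $c_1\colon j\to Y$ and $c_n\colon Y\to j$ are closed, and their composite is a non-zero multiple of $re_j$. Hence $j$ is a summand of $Y$. In both cases the vertices other than $j$ generate, and the claim follows from Theorem~\ref{thm:keller}.

\emph{Step 2: in a given weight and degree, $\calC/r^{-q}\calC_0$ has no cohomology for $q\gg0$.} Filter this complex by the total number of ordinary arrows in the inputs. The filtration is complete. On the associated graded complex, the differential is dual to the bar differential computing $\mathrm{Tor}^A(A_0,A_0)$, plus the differential of the coefficients if $n=1$. Its cohomology is therefore a subquotient of the span of the symbols $r^{-i}(\gamma,\alpha)$ with $i>q$, $\gamma\in\Gamma$ and $\alpha\in\calB$. Such a symbol has weight $\lambda$ and degree $d$ when
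\[
\wt\,\alpha-\wt\,\gamma=\lambda+i\,\wt\,C,\qquad l(\gamma)=d-|\lambda|-i(n-2),
\]
where $l(\gamma)$ is the length of $\gamma$. It suffices to bound $i$ in terms of $\lambda$ and $d$.

The path $\alpha$ contains each of $c_1$ and $c_n$ at least $i-O(1)$ times. Inside $\alpha$, every $c_n$ other than a final one is followed by $a'$, and every $c_1$ other than an initial one is preceded by $a$. So $i$ is bounded if $a$ or $a'$ does not exist. Otherwise each of $a$ and $a'$ occurs at least $i-O(1)$ times in $\alpha$, and hence in $\gamma$. If $n\ge2$, then $l(\gamma)$ is bounded above, and so is $i$. If $n=1$, then $a\ne a'$, since otherwise $j$ would be the only vertex of $Q$. In this case $i+O(1)=l(\gamma)\ge2i-O(1)$, and again $i$ is bounded.

\emph{Step 3.} Twisting $f$ gives a quasi-isomorphism
\[
\big(\fh(S)[[r]],\,[rz_F,-]\big)\longrightarrow\calC_0 .
\]
On the left, the elements of $\fn_B$ with $B\ne F$ are cocycles, and all coboundaries lie in $\fn_F[[r]]$. So no power of $r$ kills the class of a basis element of such an $\fn_B$. By Step 2 its image is non-zero in $H(\calC)$, and by Step 1 it remains non-zero after restriction.

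Now invert $r$, and multiply the elements of $\fn_{B'}$ of weight $k[B']$ by $r^{-k}$. Together with the $\fn_B$ for $B\ne F,B'$, they span a copy of the Lie algebra $\fn$ of $S^-$, with the correct weights and degrees. The part of $\fg^\circ(A^-)[r^{\pm1}]$ with weights in $\Lambda^-$ is $\fg^\circ(A^-)$. We thus obtain a homogeneous $L_\infty$-morphism from this copy to $\fg^\circ(A^-)$, which sends each basis element to a non-zero class. Since $S^-$ has at least two ends, these basis elements have non-zero weights and are distinguished by weight and degree. By Theorem~\ref{thm:basis}, the extension to $\fh(S^-)$ is a quasi-isomorphism.
\end{proof}

\subsection{The smallest non-formal cases}

Formality fails in two ways. In the first, a multiple of the unit becomes exact in a deformation. The first case of the next lemma is Koszul dual to Wong's example.

\begin{Lem}\label{lem:unit}
Let $|p|$ be odd. If $A=\K[p]$, or $A=\K\langle p,q\rangle/(p^2,q^2)$ with $q$ of any degree, then $\fg(A)$ is not formal.
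\end{Lem}

\begin{proof}
Write $H=H^\circ(A)$. We first note that $1\notin[H,H]$. For the second algebra this follows from Corollary~\ref{cor:b3}. For $\K[p]$, the classes of arity zero are the even powers of $p$, and no class has a weight that is a negative even multiple of $p$.

Suppose that $\fg(A)$ is formal. By Lemma~\ref{lem:hom}, there is a homogeneous $L_\infty$-morphism $\fg^\circ(A)\to H/[H,H]$ whose linear part does not kill $1$. Its target is abelian. Twisting by a Maurer--Cartan element gives a $\K[r]$-linear chain map to a complex with zero differential, and the image of $1$ has non-zero constant term. Hence $\varphi\cdot1$, with $0\neq\varphi\in\K[r]$, cannot be a Hochschild coboundary in any homogeneous deformation of $A$.

In each row of the following table we give a dg deformation with differential $\partial$, an even derivation $D$ and an odd element $c$ such that $[\partial,D]=\mathrm{ad}_c$. In the last two rows $Dq=0$, and $x=pq+qp$.
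\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c|c}
A&\text{deformation}&Dp&c&\partial c\\\hline
\K[p]&\partial p=r_1&p^3&\tfrac12r_1p&\tfrac12r_1^2\\
|q|\text{ odd}&\partial p=r_1,\ \partial q=r_2&pqp&r_1q&r_1r_2\\
|q|\text{ even}&\partial p=r_1,\ \partial q=0,\ q^2=r_2&x^2p&r_1xq&2r_1^2r_2
\end{array}
\]
Indeed, both $[\partial,D]$ and $\mathrm{ad}_c$ kill $q$, and they send $p$ to $r_1p^2$, $r_1x$ and $r_1x^2$, respectively. For the last row, note that $xp=px$, $xq=qx$ and $\partial x=2r_1q$, so that $\partial(x^2)=0$. For a suitable sign, the Hochschild coboundary of $D\pm c$ is $\pm\partial c$. This is a contradiction.
\end{proof}

In the second way, the action of the derivations on the centre changes in a deformation. Consider the following algebras $A$. For each we give a deformation $A_r$ over $\K[r]$ and an element $X\in A_r$.
\begin{enumerate}
\item[(a)] $A=\K\langle p,q\rangle/(p^2,q^2)$, with $|p|$ and $|q|$ even. Deform to $p^2=r_1$ and $q^2=r_2$, and put $X=pq+qp$.
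\item[(b)] $A=\K\langle p,\ep\rangle/(p^2,\ep^2-1)$, with $|p|$ even. Deform to $p^2=r_1$, and put $X=p\ep+\ep p$.
\item[(c)] Arrows $a\colon1\to2$ and $c\colon2\to1$ with $|ca|$ even, special loops $\ep_1,\ep_2$, and $R=\{ac,ca\}$. Deform to $ca=r_1e_1$ and $ac=r_1e_2$. Let $X$ be the sum of the four rotations of $\ep_1c\ep_2a$.
\item[(d)] The same arrows with $|ca|$ even, one special loop $\ep$ at $2$, and $R=\{ca\}$. Deform to $ca=r_1e_1$, and put $X=c\ep a+ac\ep+\ep ac-r_1\ep$.
\item[(e)] A loop $p$ of even degree at $1$, an arrow $a\colon1\to2$, a special loop $\ep$ at $2$, and $R=\{ap\}$. Deform to $ap=r_1\ep a$, and put $X=p+r_1\ep$.
\item[(f)] Arrows $a_i\colon i\to3$ and $c_i\colon3\to i$ for $i=1,2$, with $p_i=a_ic_i$ of even degree, and $R=\{c_1a_1,c_2a_2\}$. Deform to $c_ia_i=r_ie_i$, and put
\[
X=c_1p_2a_1+c_2p_1a_2+p_1p_2+(r_2e_3-p_2)(r_1e_3-p_1).
\]
\end{enumerate}
In each case the weights and degrees of the $r_i$ are those that make the relations homogeneous. The diamond lemma shows that $\calB$ is a $\K[r]$-basis of $A_r$. Multiplying by the arrows shows that $X$ is central.

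\begin{Lem}\label{lem:dihedral}
For the algebras \textup{(a)}--\textup{(f)}, $\fg(A)$ is not formal.
\end{Lem}

\begin{proof}
Each algebra has a single $G$-puncture $P$, which is even. By Theorem~\ref{thm:basis}, the arity zero part of $H^\circ(A)$ is a polynomial ring on the reduction of $X$. Hence the corresponding centre of $A_r$ is $\K[r][X]$. The arity two part has one basis element for each end $B\ne P$, of weight $[B]$ or $2[B]$. By Proposition~\ref{prop:rho}, $H^\circ(A)$ contains a copy of $\fn_P$, in arities zero and one.

Suppose that $\fg(A)$ is formal. By Lemma~\ref{lem:hom}, the weight-graded Hochschild cohomology of $A_r$ is isomorphic, as a Lie algebra over $\K[r]$, to the cohomology of $H^\circ(A)[[r]]$ with differential $[\xi,-]$, for some $\xi$ of arity two. The isomorphism preserves weight and arity and is compatible with reduction modulo $r$.

The elements of $\fn_P$ are cocycles for this differential. For $z_P^k\theta_P$, this holds because adding $k[P]$ to the weight of a class of arity two never gives the weight of another. For $z_P^k$, it holds because the kernel in arity zero has, in each weight, the same finite dimension as $\K[r][X]$.

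We obtain polynomials $X_k\in\K[r][X]$, of degree $k$ in $X$ and with leading coefficient in $\K^\times$, and even $A_0$-linear derivations $D_i$ of $A_r$ such that
\[
D_iX_k=kX_{i+k}\qquad(i,k\ge1).
\]
Use $X_1$ as the variable. Then $D_i$ acts on the centre as $X_{i+1}\,d/dX_1$, and so
\[
X_2X_2'=2X_3,\qquad X_3X_2'=2X_4,\qquad X_2X_3'=3X_4 .
\]
Eliminating $X_3$ and $X_4$ gives $(X_2')^2=2X_2X_2''$. Now set all $r_i$ equal to $1$. The quadratic polynomial $X_2$ then has a double root.

On the other hand, consider the corner algebra at the only vertex in (a) and (b), at the vertex $1$ in (c), at $2$ in (d) and (e), and at $3$ in (f). Its generators are, respectively,
\[
p,q;\qquad p,\ep;\qquad \ep_1,c\ep_2a;\qquad \ep,ac;\qquad \ep;\qquad p_1,p_2 .
\]
The only relations say that each generator is an involution or an idempotent. Applying $D_1$ to these relations shows that $\chi\circ D_1=0$ for every character $\chi$ of the corner algebra. Therefore $\chi(X_2)=\chi(D_1X_1)=0$. But $\chi(X)$ takes two distinct values, namely $\pm2$ in (a)--(c), $\pm1$ in (d) and (e), and $0,1$ in (f). Thus $X_2$ has two distinct roots, a contradiction.
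\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Theorem~\ref{thm:split} and Lemma~\ref{lem:hom}. The sufficiency in part (2) is Proposition~\ref{prop:small}.

For the necessity, let $S$ be exceptional with at least one puncture, and let $A$ be none of the three listed algebras. Write $u$ and $t$ for the numbers of odd and even punctures. Then $b=s+u+t$ and $|Q_0|=2s+o+u+t-2$. By \eqref{eq:top}, the number of orbifold points plus the number of ends of odd winding number is even. So $(s,o,u)$ occurs in the following table. Moreover $t\ge t_0$, and $t>t_0$ in the first two rows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l}
(s,o,u)&t_0&\text{algebras with }t=t_0\\\hline
(1,0,0)&1&\K[p],\ |p|\text{ even}\\
(2,0,0),\text{ even boundary}&0&\text{annulus of Proposition~\ref{prop:small}}\\\hline
(1,0,1)&0&\K[p],\ |p|\text{ odd}\\
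(0,0,0)&3&\K\langle p,q\rangle/(p^2,q^2),\ |p|,|q|\text{ odd}\\
(0,0,2)&1&\K\langle p,q\rangle/(p^2,q^2),\ |q|\text{ even}\\
(0,1,1)&1&\text{(b)}\\
(0,2,0)&2&\text{(c)}\\
(1,1,0)&1&\text{(d), (e)}\\
(2,0,0),\text{ odd boundary}&1&\text{(f)}
\end{array}
\]
The last column lists the algebras with $t=t_0$ up to Koszul duality and passage to the opposite algebra, and in the last row up to derived equivalence. Let us justify this. In the first row and in rows three to six, $Q$ has one vertex, and the claim is immediate. In row seven, $G$ consists of one vertex and two special edges. In the last two rows we may assume, by Koszul duality, that the puncture is a $G$-puncture. In row eight, the non-special edge then joins the puncture to the boundary. The special edge is attached either to the puncture, which gives (d), or to the boundary vertex, which gives (e) or its opposite. In the last row we apply Theorem~\ref{thm:der}, noting that (f) realises every pair of odd winding numbers on the boundary.

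By Lemmas~\ref{lem:unit} and~\ref{lem:dihedral}, the algebras with $t=t_0$ in the last seven rows have non-formal $\fg(A)$. Together with Proposition~\ref{prop:small}, this shows that no algebra with $t=t_0$ is split.

Now suppose that $t>t_0$ and that $\fg(A)$ is formal. Then $b\ge3$ and $|Q_0|\ge2$, so $A$ is split by Corollary~\ref{cor:b3}. Some even puncture satisfies the hypothesis of Proposition~\ref{prop:fill}. This is clear if $s\ge1$, because a boundary component carries vertices of both $G$ and $G^*$. If $s=0$, then $t\ge2$, and if two even punctures both failed the hypothesis, they would be the only ends. Filling in such a puncture gives a split algebra in the same row, with $t-1$ even punctures. Repeating this, we reach a split algebra with $t=t_0$, a contradiction. This proves (2).

For (3), the bracket on $\HH^*(\K D_\infty)$ is non-zero by the proof of Proposition~\ref{prop:small}. For any other algebra with $b\ge2$ and $\fn\ne0$, the action of $\ft$ on cohomology is non-zero. The remaining surfaces are exactly those described in (3). For them $\fh(S)$ is abelian, and either part (1) applies or $A=\K\times\K$.
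\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fd}]
There are no $G$-punctures, so the number $s'$ of boundary components satisfies $1\le s'\le s$. There are $c$ punctures, and their winding numbers are the lengths of the corresponding cycles. By \eqref{eq:top}, the equation $|Q_0|=2s+o+c-2$ is equivalent to $2g+s'=s$. When $s\le2$, this means that $g=0$ and $s'=s$. So the last two conditions of the corollary say that $S$ is exceptional. None of the three algebras in Theorem~\ref{main}(2) is both finite-dimensional and ungraded.
\end{proof}

\begin{Ex}
The algebra of \cite[Example 3.33]{BSSWW} has one boundary component and two orbifold points. So $\nu\ge3$, and its Hochschild complex is formal for every grading.

In contrast, take the quiver $1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n$ with all two-cycles as relations, and add a loop of square zero at the vertex $1$. This is a finite-dimensional gentle algebra with $s=u=1$, $o=0$ and $c=n$. By Corollary~\ref{cor:fd}, its Hochschild complex is not formal. The case $n=1$ is Wong's example. For $n\ge2$, the complex is also not formal if the loop is made special instead.
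\end{Ex}

\end{document}
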